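\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A Short Proof of the Uniform Length Bound for MDS Codes from Genus-Two Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haojie Chen proved that an MDS algebraic geometry code from a genus-two
curve over $\Fq$, with length $n$ and dimension $3\leq k\leq n-3$,
satisfies $n<(2q+10\sqrt q+16)/3$. We give a short proof of this theorem
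for every prime power $q$. The main observation is that a divisor $A$ of
degree three can define a cyclic triple cover of the line only if $2A$ is
equivalent to three times a canonical divisor. Exchanging one evaluation
place with its conjugate avoids this relation, so the classification of
automorphism groups is not needed. The proof also dispenses with higher
ramification groups, and it treats all field sizes, all characteristics
and both parities of $k$ together.

{\bf Index Terms:} MDS codes, Algebraic geometry codes, Genus-two curves,
Function fields.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A linear $[n,k,d]_q$ code is maximum distance separable (MDS) when
$d=n-k+1$, the largest value that the Singleton bound allows. The MDS main
conjecture predicts that such a code with $2\leq k<q$ has length at most
$q+1$, except that $q+2$ occurs when $q$ is even and $k\in\{3,q-1\}$; see
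\cite[Ch.~11]{MS}. For prime $q$ it is a theorem of Ball~\cite{Ball}.

More can be said about algebraic geometry codes $C_\LL(D,G)$ of a fixed
positive genus. Munuera~\cite{Munuera} verified the conjecture in genera
one and two over large fields, and Hao Chen and Yau~\cite{ChenYau} extended
his method to hyperelliptic curves. In genus one, Han and
Ren~\cite{HanRen} showed that the length is at most $q/2+O(\sqrt q)$.
In genus two, Haojie Chen~\cite{Chen} proved that
\begin{equation}
    n<\frac{2q+10\sqrt q+16}{3}
    \label{eq:intro}
\end{equation}
for every $q$, whenever $3\leq k\leq n-3$.

Two later papers use character sums on the Jacobian. Chen, Hu, and
Ma~\cite{CHM} obtain $n\leq(1/2+o(1))q$ in any fixed positive genus,
provided that $k$ and $n-k$ grow faster than $\log q$. In genus two, the
results of Duan and Han~\cite[Theorem~1.1]{DuanHan} give $n\leq66q^{3/4}$
for $4\leq k\leq n-4$, and $n\leq20\sqrt q$ once $k$ and $n-k$ exceed a
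suitable multiple of $\log q$. These estimates are stronger than
\eqref{eq:intro} for large $q$, but they do not contain it. In particular,
they do not apply to $k=3$. To our knowledge, \cite{Chen} has the only
previous proof of \eqref{eq:intro} in its full range.

In this paper, we give a simpler proof of \eqref{eq:intro}. We keep the
outline of \cite{Chen}. Conjugate pairs of evaluation places, used as in
\cite{Munuera,ChenYau}, reduce the problem to a divisor $A$ of degree
three. The values of the associated cubic function are then counted by
applying the Hasse--Weil bound to its quadratic resolvent. (For value sets
of general covers, see Guralnick and Wan~\cite{GW}.) We replace the three
steps that require most of the work in \cite{Chen}.

\begin{enumerate}
\item The count fails if the cubic function defines a geometrically cyclic
cover. In \cite{Chen}, the number of such classes $[A]$ is bounded by $20$
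through a study of automorphism groups, which in characteristic two rests
on the classification in \cite{CNP}. More than $20$ candidate classes must
then be produced for each parity of $k$, and small fields are checked
separately. We observe that a cyclic cover forces $2A\sim3W$, where $W$ is
canonical. Two candidates are therefore enough, and none of these
arguments is needed.

\item The genus of the resolvent is bounded in \cite{Chen} by means of
higher ramification groups and Hilbert's different formula. We split one
$3\times3$ determinant into its even and odd terms. This device comes from
Schur's proof of Stickelberger's theorem on discriminants~\cite{Schur}.

\item The values are counted in \cite{Chen} by finding the decomposition or
inertia groups for the different types of fibre. We need only one fact: a
fibre that contains a place of degree two gives no rational place of the
resolvent.
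\end{enumerate}

No result of \cite{Chen} is used in the proof.
Section~\ref{sec:preliminaries} lists the textbook facts on which we rely.
Section~\ref{sec:main} deduces \eqref{eq:intro} from an auxiliary theorem
on divisors of degree three, and Section~\ref{sec:auxiliary} proves that
theorem.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Function Fields}

Our notation follows \cite{Stichtenoth}. If $L$ is a function field with
full constant field $\Fq$, then $g(L)$ denotes its genus and $N_L$ the
number of its rational places. The Hasse--Weil bound
\cite[Theorem~5.2.3]{Stichtenoth} is
\begin{equation}
    |N_L-(q+1)|\leq2g(L)\sqrt q.
    \label{eq:weil}
\end{equation}
Suppose that $L$ is separable of degree $d$ over $K=\Fq(z)$. The Hurwitz
formula \cite[Theorem~3.4.13]{Stichtenoth} gives
\begin{equation}
    \deg\Disc(L/K)=\deg\Diff(L/K)=2g(L)-2+2d.
    \label{eq:hurwitz}
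\end{equation}
Here the discriminant $\Disc(L/K)$ is the divisor of $K$ whose coefficient
at a place $\mathfrak p$ is the valuation of the discriminant of a local
integral basis at $\mathfrak p$. It is the norm of the different
\cite[Ch.~III, \S3]{Serre}, which explains the first equality. A place
with ramification index $e$ has coefficient at least $e-1$ in the different
\cite[Theorem~3.5.1]{Stichtenoth}.

From now on, $F$ is a function field of genus $2$ with full constant field
$\Fq$, and $W$ is a canonical divisor of $F$. Thus $\deg W=\ell(W)=2$, and
the Riemann--Roch theorem reads
\begin{equation}
    \ell(A)=\deg A-1+\ell(W-A).
    \label{eq:rr}
\end{equation}
Passing to $\overline F=F\Fbar$ preserves the genus, the canonical class
and the degrees of functions. Divisors of $F$ that are linearly equivalent
in $\overline F$ are linearly equivalent in $F$
\cite[Proposition~3.6.1 and Theorem~3.6.3]{Stichtenoth}.

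\subsection{The MDS Property and Duality}

Let $S=\{P_1,\ldots,P_n\}$ be a set of $n$ rational places of $F$, and put
$D=P_1+\cdots+P_n$. Let $G$ be a divisor of degree $k+1<n$ with support
disjoint from $S$, where $3\leq k\leq n-3$. Evaluation at $S$ is injective
on $\LL(G)$ because $\deg(G-D)<0$. Its image $C_\LL(D,G)$ has dimension
$k$ by \eqref{eq:rr}. A nonzero word of an MDS code has fewer than $k$ zero
coordinates. Hence, if $C_\LL(D,G)$ is MDS, then
\begin{equation}
    \ell(G-Z)=0\quad\text{whenever }0\leq Z\leq D\text{ and }\deg Z=k.
    \label{eq:mds}
\end{equation}
This is the only property of the code that we use.

For $Z$ as in \eqref{eq:mds}, the divisor $G-Z$ has degree one, so
\eqref{eq:rr} gives
\[
    \ell(G-Z)=\ell\bigl((W+D-G)-(D-Z)\bigr).
\]
Since $\deg(W+D-G)=(n-k)+1$, condition \eqref{eq:mds} is unchanged when
$(G,k)$ is replaced by $(W+D-G,\,n-k)$. This is the usual passage to the
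dual code, and it allows us to assume that $k\leq n/2$.

\subsection{Functions of Degree Two and Three}

The degree of a nonconstant function $z\in F$ is
$[F:\Fq(z)]=\deg(z)_\infty$. It is at least $2$, since $F$ is not rational.
The \emph{fibre} of $z$ over $a\in\Fq$ is the zero divisor of $z-a$, and
the fibre over $\infty$ is $(z)_\infty$. All fibres are linearly
equivalent. A rational place $P$ occurs only in the fibre over $z(P)$, with
coefficient equal to its ramification index $e_P$. Put
\[
    V(z)=\{z(P):\deg P=1\}\subseteq\Fq\cup\{\infty\}.
\]

\begin{lemma}
\label{lem:fibres}
Let $z\in F$ have degree $d\in\{2,3\}$. Then $F/\Fq(z)$ is separable, and
\begin{equation}
    \sum_{\deg P=1}e_P\leq N_F+2d+2.
    \label{eq:fibres}
\end{equation}
If $d=2$, then $|V(z)|\leq(N_F+6)/2$.
\end{lemma}

\begin{proof}
An inseparable extension of prime degree is purely inseparable, and a
purely inseparable extension preserves the genus
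\cite[Proposition~3.10.2]{Stichtenoth}. Hence $F/\Fq(z)$ is separable, and
\eqref{eq:hurwitz} gives $\sum_{\deg P=1}(e_P-1)\leq2d+2$. If $d=2$, every
fibre over $V(z)$ consists of rational places, so the left side of
\eqref{eq:fibres} equals $2|V(z)|$.
\end{proof}

Take $W$ effective and fix a nonconstant $x\in\LL(W)$. Then $x$ has degree
$2$ and $(x)_\infty=W$. Two distinct rational places $R,R'$ form a
\emph{conjugate pair} if $x(R)=x(R')$. In that case $R+R'$ is a fibre of
$x$. Thus $R+R'\sim W$, and distinct conjugate pairs are disjoint.

\begin{lemma}
\label{lem:pair}
If $\{R,R'\}$ is a conjugate pair, then $2R\not\sim2R'$.
\end{lemma}

\begin{proof}
Otherwise $\ell(2R)\geq2$, and \eqref{eq:rr} gives $2R\sim W\sim R+R'$.
Then $R\sim R'$, so $F$ contains a function of degree one, which is
impossible.
\end{proof}

\section{Main Result}
\label{sec:main}

As in \cite{Chen}, write
\[
    B(q)=\frac{2q+10\sqrt q+10}{3}.
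\]

\begin{theorem}[Chen~\cite{Chen}]
\label{thm:main}
Let $F$ be a function field of genus $2$ with full constant field $\Fq$.
Let $D$ be a sum of $n$ distinct rational places, and let $G$ be a divisor
with
\[
    \supp(G)\cap\supp(D)=\varnothing,\qquad
    \deg G=k+1<n,\qquad 3\leq k\leq n-3.
\]
If $C_\LL(D,G)$ is MDS, then
\[
    n<B(q)+2=\frac{2q+10\sqrt q+16}{3}.
\]
\end{theorem}

\subsection{The Auxiliary Theorem}

The next statement involves no codes. It is proved in
Section~\ref{sec:auxiliary}.

\begin{theorem}
\label{thm:auxiliary}
Let $A$ be a divisor of $F$ of degree $3$ such that $2A\not\sim3W$. Then
every set of more than $B(q)$ rational places contains distinct places
$P,Q$ with $\ell(A-P-Q)>0$.
\end{theorem}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \eqref{eq:mds} holds with $3\leq k\leq n/2$. As noted in
\cite{Chen}, $B(q)$ is not an integer. Indeed, it is irrational unless
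$q=a^2$ with $a\in\mathbb Z$, and then
$3B(q)\equiv2\bigl((a+1)^2+1\bigr)\not\equiv0\pmod3$. It therefore suffices
to derive a contradiction from $n-2>B(q)$.

We first count the conjugate pairs in $S$. By \eqref{eq:weil},
\[
    3n>2q+10\sqrt q+16\geq2N_F+14+2\sqrt q>2N_F+16.
\]
The number of conjugate pairs contained in $S$ is $r=n-|x(S)|$. So
Lemma~\ref{lem:fibres} gives
\[
    r\geq n-\frac{N_F+6}{2}>\frac n4+1\geq\frac k2+1.
\]
Write $k=2s+j+2$ with $s\geq0$ and $j\in\{1,2\}$. Then
$r>s+j/2+2\geq s+j+1$, and hence
\begin{equation}
    r\geq s+j+2.
    \label{eq:pairs}
\end{equation}

Choose a conjugate pair $\{R,R'\}\subseteq S$, and let $T$ be a sum of
$j-1$ places of $S\setminus\{R,R'\}$. The divisors
\[
    A=G-sW-T-R,\qquad A'=G-sW-T-R'
\]
have degree $3$, and $2A\not\sim2A'$ by Lemma~\ref{lem:pair}. After
exchanging $R$ and $R'$ if necessary, we have $2A\not\sim3W$.

The set $S\setminus\supp(R+T)$ has $n-j>B(q)$ elements. By
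Theorem~\ref{thm:auxiliary}, it contains distinct places $P,Q$ with
$\ell(A-P-Q)>0$. The $j+2$ places of $R+T+P+Q$ meet at most $j+2$ conjugate
pairs. By \eqref{eq:pairs}, there are $s$ conjugate pairs in $S$ that avoid
these places. Let $U\sim sW$ be their sum, and put
\[
    Z=R+T+P+Q+U.
\]
Then $0\leq Z\leq D$, $\deg Z=k$, and $G-Z\sim A-P-Q$. Thus $\ell(G-Z)>0$,
contrary to \eqref{eq:mds}.
\end{proof}

\section{Proof of Theorem~\ref{thm:auxiliary}}
\label{sec:auxiliary}

In the first three subsections, $t\in F$ is a function of degree $3$ whose
pole divisor $A$ satisfies $2A\not\sim3W$. Put $K=\Fq(t)$. The extension
$F/K$ is separable by Lemma~\ref{lem:fibres}. Let $M$ be its normal
closure.

\subsection{The Normal Closure}

\begin{lemma}
\label{lem:closure}
The group $\Gal(M/K)$ is $S_3$, and the full constant field of $M$ is
$\Fq$.
\end{lemma}

\begin{proof}
Suppose that the cubic extension $\overline F/\Fbar(t)$ is Galois, with
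group $\{1,\tau,\tau^2\}$. For every place $P$ of $\overline F$, the
divisor $P+\tau P+\tau^2P$ is the fibre of $t$ through $P$, so it is
equivalent to $A$. Over $\Fbar$, the divisor $W$ is a sum of two places,
possibly equal. Since automorphisms preserve the canonical class,
\[
    3W\sim W+\tau W+\tau^2W\sim2A,
\]
contrary to the hypothesis.

Hence $\overline F$ is a proper subfield of the Galois extension $M\Fbar$
of $\Fbar(t)$. If $\mathbb F_{q^c}$ is the full constant field of $M$, then
\[
    6\leq[M\Fbar:\Fbar(t)]\leq\frac{[M:K]}{c}\leq\frac6c.
\]
Therefore $c=1$ and $[M:K]=6$.
\end{proof}

\subsection{The Genus of the Quadratic Resolvent}

Let $E$ be the fixed field of the alternating group $A_3$ in $M$. It is a
separable quadratic extension of $K$ with full constant field $\Fq$, and
$M/E$ is Galois of degree $3$.

\begin{lemma}
\label{lem:genus}
The genus of $E$ is at most $3$.
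\end{lemma}

\begin{proof}
Fix a place $\mathfrak p$ of $K$ and an integral basis $z_1,z_2,z_3$ of
$F/K$ at $\mathfrak p$. Let $\tau_1,\tau_2,\tau_3$ be the $K$-embeddings of
$F$ into $M$. Following Schur~\cite{Schur}, write
\[
    \det(\tau_iz_j)=u-v,
\]
where $u$ is the sum of the three products indexed by even permutations and
$v$ is the sum of the other three. Both are integral at $\mathfrak p$, and
$u\neq v$ because $F/K$ is separable.

Even elements of $\Gal(M/K)$ fix $u$ and $v$, while odd elements exchange
them. So $1,u$ is a $K$-basis of $E$ whose elements are integral at
$\mathfrak p$. Its discriminant is $(u-v)^2$, which is also the
discriminant of $z_1,z_2,z_3$. The discriminant of an integral basis of
$E/K$ at $\mathfrak p$ divides that of $1,u$. As $\mathfrak p$ was
arbitrary, we obtain
\[
    \Disc(E/K)\leq\Disc(F/K).
\]
By \eqref{eq:hurwitz}, taking degrees gives $2g(E)+2\leq8$.
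\end{proof}

\subsection{Counting the Values}

\begin{proposition}
\label{prop:values}
One has $|V(t)|\leq B(q)$.
\end{proposition}

\begin{proof}
Let $m$ be the number of fibres of $t$ that contain a place of degree $2$.
Each of them contains exactly one rational place, with coefficient $1$. The
other $|V(t)|-m$ fibres over $V(t)$ consist of rational places only. Thus
\eqref{eq:fibres} gives
\begin{equation}
    3|V(t)|-2m=\sum_{\deg P=1}e_P\leq N_F+8.
    \label{eq:count}
\end{equation}

Let $\mathfrak p$ be the rational place of $K$ below one of these $m$
fibres. The places of $M$ above $\mathfrak p$ all have the same degree,
since $M/K$ is Galois. This degree is even, because one of them lies above
a place of $F$ of degree $2$. On the other hand, a place of $M$ above a
rational place of $E$ has degree dividing $[M:E]=3$. So no rational place
of $E$ lies above $\mathfrak p$, and therefore
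\[
    N_E\leq2(q+1-m).
\]
By Lemma~\ref{lem:genus} and \eqref{eq:weil}, we have
$N_E\geq q+1-6\sqrt q$. Hence $2m\leq q+1+6\sqrt q$. Now \eqref{eq:count}
and \eqref{eq:weil} yield
\[
    3|V(t)|\leq(q+1+4\sqrt q)+8+(q+1+6\sqrt q)=3B(q).
    \qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:auxiliary}]
Since $\ell(A)=2$, we may replace $A$ by an equivalent effective divisor
and choose a nonconstant $t\in\LL(A)$. Then $(t)_\infty\leq A$, so $t$ has
degree $2$ or $3$. If the degree is $3$, then $(t)_\infty=A$, and
$|V(t)|\leq B(q)$ by Proposition~\ref{prop:values}. If it is $2$, then
Lemma~\ref{lem:fibres} and \eqref{eq:weil} give
$|V(t)|\leq(q+4\sqrt q+7)/2<B(q)$.

A set of more than $B(q)$ rational places therefore contains distinct $P,Q$
with $t(P)=t(Q)$. The fibre over this value contains $P+Q$ and is
equivalent to $(t)_\infty\leq A$. Hence $A-P-Q$ is equivalent to an
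effective divisor.
\end{proof}

\begin{remark}
Theorem~\ref{thm:auxiliary} is false without the hypothesis
$2A\not\sim3W$. For odd $q\equiv2\pmod3$, an example in \cite{Chen} is the
field defined by $z^3=t(t-1)(t-a)^2$ with $a\neq0,1$. There $t$ is
injective on all $q+1$ rational places, and $q+1>B(q)$ when $q\geq125$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have proved Chen's bound $n<(2q+10\sqrt q+16)/3$ in its full range from
the Riemann--Roch theorem, the Hurwitz formula, the Hasse--Weil bound and
elementary Galois theory. The relation $2A\sim3W$ detects every cyclic
triple cover, and a single conjugate pair suffices to avoid it.

We have not tried to improve the bound. In view of \cite{DuanHan}, the best
leading coefficient for the range $3\leq k\leq n-3$ is determined by the
dimensions $k=3$ and $k=n-3$.

\begin{thebibliography}{99}

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting
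Codes}. Amsterdam: North-Holland, 1977.

\bibitem{Ball}
S.~Ball, ``On sets of vectors of a finite vector space in which every
subset of basis size is a basis,'' \emph{J. Eur. Math. Soc.}, vol.~14,
no.~3, pp.~733--748, 2012.

\bibitem{Munuera}
C.~Munuera, ``On the main conjecture on geometric MDS codes,'' \emph{IEEE
Trans. Inform. Theory}, vol.~38, no.~5, pp.~1573--1577, 1992.

\bibitem{ChenYau}
Hao Chen and S.~S.-T. Yau, ``Contribution to Munuera's problem on the main
conjecture of geometric hyperelliptic MDS codes,'' \emph{IEEE Trans.
Inform. Theory}, vol.~43, no.~4, pp.~1349--1354, 1997.

\bibitem{HanRen}
D.~Han and Y.~Ren, ``The maximal length of $q$-ary MDS elliptic codes is
close to $q/2$,'' \emph{Int. Math. Res. Not. IMRN}, no.~11,
pp.~9036--9043, 2024.

\bibitem{Chen}
Haojie Chen, ``A uniform upper bound on the length of MDS codes from
genus-two curves,'' arXiv:2610.39364, 2026.

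\bibitem{CHM}
Haojie Chen, C.~Hu, and G.~Ma, ``Length bounds for MDS algebraic geometry
codes of arbitrary positive genus,'' arXiv:2610.39434, 2026.

\bibitem{DuanHan}
L.~Duan and D.~Han, ``On the maximum length of MDS and NMDS algebraic
geometry codes,'' arXiv:2611.36997, 2026.

\bibitem{GW}
R.~Guralnick and D.~Wan, ``Bounds for fixed point free elements in a
transitive group and applications to curves over finite fields,''
\emph{Israel J. Math.}, vol.~101, pp.~255--287, 1997.

\bibitem{CNP}
G.~Cardona, E.~Nart, and J.~Pujol\`as, ``Curves of genus two over fields of
even characteristic,'' \emph{Math. Z.}, vol.~250, no.~1, pp.~177--201,
2005.

\bibitem{Schur}
I.~Schur, ``Elementarer Beweis eines Satzes von L.~Stickelberger,''
\emph{Math. Z.}, vol.~29, pp.~464--465, 1929.

\bibitem{Stichtenoth}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd~ed.,
Graduate Texts in Mathematics, vol.~254. Berlin: Springer, 2009.

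\bibitem{Serre}
J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics, vol.~67.
New York: Springer, 1979.

\end{thebibliography}

\end{document}
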